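\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\arb}{\operatorname{arb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{RESTATEKT}{Theorem~\ref{thm:kt}}
\newtheorem*{RESTATECYCLE}{Theorem~\ref{thm:cycle}}

\title[Subdivisions and group vertex-arboricity]{A short proof of the subdivision theorem\\ for group vertex-arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the edges of a graph be labelled by elements of an abelian group $\Gamma$, and let $A$ be a subset of $\Gamma$ that misses at most $\omega$ elements. Kwon and Lian proved that if the vertices cannot be split into few parts, none of which induces a cycle of value in $A$, then the graph contains a subdivision of $K_t$ whose branching paths are long and have values in $A$.

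We give a short proof of this theorem. The original proof grows a chain of subgroups and applies Ramsey's theorem at every step. Ours uses no subgroups and applies Ramsey's theorem once. It also leads to a bound that is exponential in a polynomial of the parameters.
\end{abstract}
\maketitle

\section{Introduction}

How many induced forests are needed to cover the vertices of a graph? This number is the \emph{vertex-arboricity}, introduced by Chartrand, Kronk, and Wall~\cite{CKW}, and it is within a factor of two of the chromatic number. By a theorem of Mader~\cite{Mader}, a graph in which it is large contains a subdivision of a large complete graph. Thomassen~\cite{Thomassen} showed that the lengths of the branching paths can even be prescribed modulo given integers. Directed versions of these results are due to Aboulker et al.~\cite{Aboulker} and Steiner~\cite{Steiner}.

Kwon and Lian~\cite{KL} carried this line of work over to group-labelled graphs. Let $\Gamma$ be an abelian group and let $A\subseteq\Gamma$. A graph $G$ together with a map $\gamma\colon E(G)\to\Gamma$ is a \emph{$\Gamma$-labelled graph}, and the \emph{value} $\gamma(F)$ of a subgraph $F$ is the sum of the labels on its edges. An \emph{$A$-cycle} is a cycle whose value lies in $A$. The \emph{$(\Gamma,A)$-vertex-arboricity} $\arb_{(\Gamma,A)}(G,\gamma)$ is the least number of parts in a partition of $V(G)$ in which no part induces a subgraph containing an $A$-cycle. An \emph{$(A,d)$-subdivision} is a subdivision in which each branching path has value in $A$ and at least $d$ edges, and an \emph{$(A,d)$-cycle} is an $A$-cycle with at least $d$ edges.

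The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[Kwon and Lian~\cite{KL}]\label{thm:kt}
For all positive integers $\omega,t,d$, there is a number $f_\omega(t,d)$ with the following property. If $A$ is a non-empty subset of an abelian group $\Gamma$ and $\abs{\Gamma\setminus A}\le\omega$, then every $\Gamma$-labelled graph $(G,\gamma)$ with $\arb_{(\Gamma,A)}(G,\gamma)\ge f_\omega(t,d)$ contains an $(A,d)$-subdivision of $K_t$.
\end{theorem}

Their companion theorem on cycles follows from the same preparation, so we include it.

\begin{theorem}[Kwon and Lian~\cite{KL}]\label{thm:cycle}
For all positive integers $\omega,d$, there is a number $g_\omega(d)$ with the following property. If $A$ is a non-empty subset of an abelian group $\Gamma$ and $\abs{\Gamma\setminus A}\le\omega$, then every $\Gamma$-labelled graph $(G,\gamma)$ with $\arb_{(\Gamma,A)}(G,\gamma)\ge g_\omega(d)$ contains an $(A,d)$-cycle.
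\end{theorem}

The only earlier proof of Theorem~\ref{thm:kt} that we know is the one in~\cite{KL}. It maintains a subgroup disjoint from $A$ and a subdivided complete multigraph whose parallel paths realize the generators of this subgroup. Each round finds new paths with values outside the subgroup, makes their values equal by Ramsey's theorem, and adds a generator. At the end, an element of $A$ is written as a bounded combination of the generators. The resulting function nests Ramsey numbers to a depth linear in $\omega$.

We replace this whole iteration by one observation: \emph{an arithmetic progression that starts in $A$ returns to $A$ within $\omega+1$ steps}. To use it, we join each pair from a large set of vertices by four paths, whose values $s_1,s_2,s_3,s_4$ satisfy $s_1+s_2=a+s$ with $a\in A$ and $s=s_3+s_4$. One application of Ramsey's theorem either finishes the proof or makes these four values the same for all pairs. In the latter case, concatenating paths in the pattern $1,2,3,4,3,4,\ldots$ produces the values $a+s,a+2s,\ldots$, and one of these lies in $A$. The proof is self-contained apart from Ramsey's theorem.

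Several ingredients come from earlier work. Passing to a distance level is a classical device that goes back to Wagner~\cite{Wagner}, and it is used to build subdivisions in~\cite{Aboulker,KL,KL2}. Lemmas~\ref{lem:cycles} and~\ref{lem:level} are versions of lemmas in~\cite{KL}, and Lemma~\ref{lem:attach} takes the place of the nested sequences of sets built there. The four paths appear in~\cite[Corollary~4.3]{KL}, where only one of them is kept, namely one whose value avoids the current subgroup. Concatenating paths along a monochromatic subdivision is used by Alon and Krivelevich~\cite{AK} and in~\cite[Lemma~6.1]{KL}. The observation on progressions is the pigeonhole argument behind Poincar\'e recurrence. What is new here is to keep all four paths and combine them through this observation. The exchange argument for Theorem~\ref{thm:cycle} is that of~\cite{KL}.

Because Ramsey's theorem is used only once, it is easy to replace it by a density theorem. This gives $f_\omega(t,d)=2^{O(dt^{12}\omega^{20})}$ (Corollary~\ref{cor:bound}). Much more is known for signed graphs, that is, for $(\Gamma,A)=(\mathbb{Z}_2,\{1\})$. In that case, for $d=1$, Jim\'enez et al.~\cite{JMNNQ} obtained a bound quadratic in $t$ using linkage and path-packing theorems.

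Section~\ref{sec:prelim} fixes notation and proves two basic lemmas. In Section~\ref{sec:attach}, we combine them to find a subdivision of any given graph with $A$-cycles attached. We prove Theorem~\ref{thm:cycle} in Section~\ref{sec:cycle} and Theorem~\ref{thm:kt} in Section~\ref{sec:kt}; these two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected, and $[m]=\{1,\ldots,m\}$. For $X\subseteq V(G)$, an \emph{$X$-path} is a path of length at least $2$ that meets $X$ exactly in its two ends. In a subdivision of a graph $H$, the path that replaces an edge $xy$ is the \emph{branching path} $[x,y]$, and the vertices of $H$ keep their names.

By Ramsey's theorem~\cite{Ramsey}, for all positive integers $n$ and $q$ there is an integer $N=R(n;q)$ such that every colouring of $E(K_N)$ with at most $q$ colours has a monochromatic $K_n$.

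\subsection{Group-labelled graphs}

From now on, $\Gamma$ is an abelian group, $A$ is a non-empty subset of $\Gamma$, and $(G,\gamma)$ is a $\Gamma$-labelled graph with at least one vertex. We abbreviate $\arb_{(\Gamma,A)}(G,\gamma)$ to $\arb(G)$, and subgraphs inherit the labelling.

\begin{lemma}\label{lem:cycles}
If $\arb(G)\ge 2n$, then $G$ has $n$ pairwise vertex-disjoint $A$-cycles.
\end{lemma}
\begin{proof}
Let $V_1,V_2,\ldots$ be a partition attaining $\arb(G)$. No two parts can be merged, so $G[V_{2i-1}\cup V_{2i}]$ contains an $A$-cycle for each $i\in[n]$.
\end{proof}

\begin{lemma}\label{lem:level}
There is a set $X\subseteq V(G)$ with $\arb(G[X])\ge\arb(G)/2$ such that any two distinct vertices of $X$ are the ends of an $X$-path in $G$.
\end{lemma}
\begin{proof}
Choose a root in each component of $G$. A \emph{level} is the set of vertices at a given distance from one root, and it is even or odd according to that distance. Let $X$ be a level maximizing $k=\arb(G[X])$. No edge joins two different levels of the same parity. Hence $k$ parts suffice for all even levels together, and $k$ more suffice for all odd levels, so $\arb(G)\le 2k$.

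Let $x,y\in X$ be distinct. A shortest path from a vertex of $X$ to its root meets $X$ only in its first vertex. So the union of two such paths, one from $x$ and one from $y$, contains an $X$-path between $x$ and $y$.
\end{proof}

\section{Finding a subdivision with attached $A$-cycles}\label{sec:attach}

For a graph $H$ with $n$ vertices and $m$ edges and an integer $d\ge0$, let
\[h(H,d):=2^{(d+1)m+1}(n+dm).\]
The next lemma is the only place where the proofs of the two theorems use the hypothesis on $\arb(G)$.

\begin{lemma}\label{lem:attach}
Let $H$ be a graph, let $M$ be a set of pairwise disjoint $2$-element subsets of $V(H)$, and let $d\ge 0$ be an integer. If $\arb(G)\ge h(H,d)$, then $G$ contains
\begin{itemize}
\item a subdivision $F$ of $H$ whose branching paths have length greater than $d$, and
\item pairwise vertex-disjoint $A$-cycles $C_U$, for $U\in M$, such that $V(C_U)\cap V(F)=U$.
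\end{itemize}
\end{lemma}
\begin{proof}
Subdividing every edge of $H$ exactly $d$ times gives a graph $H'$ with $h(H',0)=h(H,d)$. So we may assume that $d=0$. We use induction on $\abs{E(H)}$.

If $H$ has no edges, then Lemma~\ref{lem:cycles} gives $\abs{V(H)}$ vertex-disjoint $A$-cycles. Place each pair in $M$, and each remaining vertex of $H$, on a cycle of its own.

Otherwise, let $xy\in E(H)$ and take $X$ from Lemma~\ref{lem:level}. Then $\arb(G[X])\ge h(H,0)/2=h(H-xy,0)$, so $G[X]$ contains a subdivision of $H-xy$ with the required cycles. Add an $X$-path between $x$ and $y$. Its internal vertices lie outside $X$, so they avoid everything found so far.
\end{proof}

\section{Finding an $(A,d)$-cycle}\label{sec:cycle}

In this section, we apply Lemma~\ref{lem:attach} to a path.

\begin{RESTATECYCLE}[restated]
For all positive integers $\omega,d$, there is a number $g_\omega(d)$ such that if $\abs{\Gamma\setminus A}\le\omega$ and $\arb(G)\ge g_\omega(d)$, then $G$ contains an $(A,d)$-cycle.
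\end{RESTATECYCLE}
\begin{proof}
Let $H$ be the path $u_{\omega+1}\cdots u_1v_1\cdots v_{\omega+1}$, let $M$ consist of the pairs $\{u_i,v_i\}$, and set $g_\omega(d):=h(H,d)$. Lemma~\ref{lem:attach} gives a path $F$ and an $A$-cycle $C_i$ attached at each pair $\{u_i,v_i\}$. Let $R_i$ be the subpath of $F$ between $u_i$ and $v_i$, and let $Q_i$ and $Q_i'$ be the two paths between these vertices in $C_i$.

Each $D_i:=R_i\cup Q_i$ is a cycle of length greater than $d$. If none of $D_1,\ldots,D_{\omega+1}$ has value in $A$, then $\gamma(D_i)=\gamma(D_j)$ for some $i<j$. Replace the subpath $R_i$ of $D_j$ by $Q_i'$. The resulting cycle contains $[u_i,u_{i+1}]$, so it has length greater than $d$, and its value is
\[\gamma(D_j)-\gamma(R_i)+\gamma(Q_i')=\gamma(Q_i)+\gamma(Q_i')=\gamma(C_i)\in A.\qedhere\]
\end{proof}

\section{Finding a subdivision of $K_t$ with values in $A$}\label{sec:kt}

We begin with the observation on progressions.

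\begin{lemma}\label{lem:return}
Suppose that $\abs{\Gamma\setminus A}\le\omega$. For all $a\in A$ and $s\in\Gamma$, there is $k\in[\omega+1]$ with $a+ks\in A$.
\end{lemma}
\begin{proof}
If $a+s,a+2s,\ldots,a+(\omega+1)s$ are distinct, then one of them lies in $A$. Otherwise $ks=0$ for some $k\in[\omega]$, and then $a+ks=a\in A$.
\end{proof}

\begin{RESTATEKT}[restated]
For all positive integers $\omega,t,d$, there is a number $f_\omega(t,d)$ such that if $\abs{\Gamma\setminus A}\le\omega$ and $\arb(G)\ge f_\omega(t,d)$, then $G$ contains an $(A,d)$-subdivision of $K_t$.
\end{RESTATEKT}
\begin{proof}
We may assume that $t\ge2$. Set
\[n:=t+(2\omega+1)\binom t2\qquad\text{and}\qquad N:=R(n;\omega^4+1).\]
Obtain $H$ from $K_N$ by replacing each edge $e=xy$ with a $4$-cycle $xu_eyv_ex$, where $u_e$ and $v_e$ are new vertices. Let $M$ consist of the pairs $\{u_e,v_e\}$, and set $f_\omega(t,d):=h(H,d)$. By Lemma~\ref{lem:attach}, $G$ contains a subdivision of $H$ with branching paths of length greater than $d$, and an $A$-cycle $C_e$ attached at each pair $\{u_e,v_e\}$.

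\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=left:$x$] (x) at (-3.2,0) {};
\node[dot,label=right:$y$] (y) at (3.2,0) {};
\node[dot,label=above:$u_e$] (u) at (0,1.2) {};
\node[dot,label=below:$v_e$] (v) at (0,-1.2) {};
\draw (x)--(u)--(y)--(v)--(x);
\draw[very thick] (u) to[bend right=40] node[left] {$Q_e$} (v);
\draw[very thick] (u) to[bend left=40] node[right] {$Q_e'$} (v);
\end{tikzpicture}
\caption{The subgraph of $G$ that represents an edge $e=xy$ of $K_N$. Thin lines are branching paths, and the thick cycle is $C_e$.}
\label{fig:edge}
\end{figure}

For an edge $e=xy$ of $K_N$, let $Q_e$ and $Q_e'$ be the two paths between $u_e$ and $v_e$ in $C_e$; see Figure~\ref{fig:edge}. Consider the following four paths between $x$ and $y$, each of length greater than $d$:
\begin{align*}
P_e^1&:=[x,u_e]\cup Q_e\cup[v_e,y], & P_e^3&:=[x,u_e]\cup[u_e,y],\\
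P_e^2&:=[x,v_e]\cup Q_e'\cup[u_e,y], & P_e^4&:=[x,v_e]\cup[v_e,y].
\end{align*}
Each of the four branching paths occurs once in each column, so
\begin{equation}\label{eq:four}
\gamma(P_e^1)+\gamma(P_e^2)-\gamma(P_e^3)-\gamma(P_e^4)=\gamma(C_e)\in A.
\end{equation}
These paths have no internal vertex in $V(K_N)$, and paths belonging to different edges are internally disjoint. Hence, if we take a subdivision of $K_t$ in $K_N$ and replace each of its edges $e$ by any one of $P_e^1,\ldots,P_e^4$, we get a subdivision of $K_t$ in $G$ with branching paths of length greater than $d$. It remains to put their values in $A$.

Give $e$ the colour $*$ if some $P_e^i$ has value in $A$, and otherwise give it the colour
\[\bigl(\gamma(P_e^1),\gamma(P_e^2),\gamma(P_e^3),\gamma(P_e^4)\bigr)\in(\Gamma\setminus A)^4.\]
There are at most $\omega^4+1$ colours, so $K_N$ has a monochromatic complete subgraph $K$ on $n$ vertices. If its colour is $*$, take a $K_t$ in $K$ and replace each edge $e$ by a path $P_e^i$ with value in $A$.

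Otherwise, let $(s_1,s_2,s_3,s_4)$ be the colour of $K$, and put $s:=s_3+s_4$ and $a:=s_1+s_2-s$. Then $a\in A$ by~\eqref{eq:four}, so Lemma~\ref{lem:return} gives $k\in[\omega+1]$ with $a+ks\in A$. Since $n\ge t+(2k-1)\binom t2$, the graph $K$ contains a subdivision of $K_t$ in which every branching path has exactly $2k$ edges. Along each of these paths, replace the successive edges $e$ by $P_e^i$, where $i$ runs through the first $2k$ terms of $1,2,3,4,3,4,\ldots$. Every branching path of the resulting subdivision in $G$ has value
\[s_1+s_2+(k-1)s=a+ks\in A.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:kt}. To improve the bound, we use Tur\'an's theorem and the following theorem of Alon, Krivelevich, and Sudakov~\cite{AKS} (see also~\cite[Section~3.2]{FS}): a graph with $N$ vertices and at least $\varepsilon N^2$ edges contains the $1$-subdivision of $K_n$ whenever $n\le\varepsilon\sqrt N/4$. Here the \emph{$1$-subdivision} is obtained by subdividing every edge exactly once.

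\begin{corollary}\label{cor:bound}
Theorem~\ref{thm:kt} holds with $f_\omega(t,d)=2^{O(dt^{12}\omega^{20})}$.
\end{corollary}
\begin{proof}
Repeat the proof above with the same $n$, but with $N:=(4n/\varepsilon)^2$, where $\varepsilon:=1/(4t\omega^4)$. We are done if there is a $K_t$ of colour $*$. Otherwise, by Tur\'an's theorem, at most $(1-1/t)N^2/2$ edges have colour $*$. As $N\ge 2t$, at least $N^2/(2t)-N/2\ge N^2/(4t)$ edges have other colours, so some colour $(s_1,s_2,s_3,s_4)$ appears on at least $\varepsilon N^2$ edges.

These edges contain the $1$-subdivision of $K_n$. For every $k\in[\omega+1]$, they therefore contain a subdivision of $K_t$ whose branching paths have exactly $2k$ edges, and the proof ends as before. Finally, $H$ has $N^2$ vertices and fewer than $2N^2$ edges, so $h(H,d)=2^{O(dN^2)}$, where $N=O(t^6\omega^{10})$.
\end{proof}

\end{document}
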